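# Exact conductance fluctuations in non-integer dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the universal conductance fluctuations of fractal conductors exactly, to leading order in the inverse conductance. A substitution law gives the variance in closed form for every hierarchical lattice. For the Sierpinski gasket the variance tends to $25245752/182475975=0.138351\ldots$ It is not a function of dimension. On self-similar hierarchical lattices it is finite for spectral dimension $d_s\le2$ and infinite for $d_s\ge4$, and we prove corresponding bounds for general fractals under the usual scaling assumptions. For every real $d_s$ between 2 and 4, both behaviours occur. Universality can be lost even in 3D: in a cube made of four blocks this happens exactly when the conductivity contrast reaches $\cot^2(\pi/16)$.

---

In the metallic regime, the conductance $g$ of a coherent sample has a variance $V$ that does not depend on the size or on the mean free path. These universal conductance fluctuations (UCF) are known for hypercubes in dimensions 1, 2 and 3 [1]. Motivated by simulations of fractal lattices [2], Travěnec [3] proposed an extension to real $d$, which for hard walls reads

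$$V=\frac{12}{2^d\pi^2}\int_0^\infty y\,[\vartheta_3(0,q)-1][\vartheta_3(0,q)+1]^{d-1}dy,\qquad q=e^{-\pi y}.\tag{1}$$

This Ansatz is finite for $d<4$ and diverges at $d=4$. Our goal is to calculate $V$ for actual conductors of non-integer dimension, and to decide when it stays finite.

For non-integer $d$, (1) is not the mode sum of any sample. Its partition function begins with $q+(d-1)q^2$, so the second level would have multiplicity $d-1$. The closest exact result is due to Akkermans, Dunne and Teplyaev [4]. They expressed $V$ for diamond fractals through the zeta function of the Laplacian, and indicated that their approach extends to other fractals. However, the ordinary Laplacian is the relevant operator only when the current is uniform, as it is on diamonds. In general each wire has a weight set by its classical current [5, 6]. Carpets have been studied numerically [7], but we know of no exact value for a fractal with non-uniform current.

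---

Let us recall the general formula. A conductor is either a finite connected network of diffusive wires or a domain with conductivity $\sigma(\mathbf r)$. It has two contacts, and its classical potential $\varphi$ equals 0 on one and 1 on the other. Put

$$\mathcal E(f)=\int\sigma|\nabla f|^2d\mathbf r,\qquad d\nu=\sigma|\nabla\varphi|^2d\mathbf r,\qquad g_0=\mathcal E(\varphi).\tag{2}$$

On a wire of conductance $c$, parametrized by $[0,1]$, the energy is $c\int f'^2$. The measure $\nu$ is the Joule heat, known on fractals as the energy measure [8]. Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $\mathcal E(f)$ relative to $\int f^2d\nu$, for $f$ vanishing on the contacts. Let $P$ be the Green's function of $\mathcal E$ with this boundary condition. For spinless electrons with time reversal symmetry, at zero temperature,

$$V=12\sum_j\lambda_j^{-2}=12\iint P(\mathbf r,\mathbf r')^2\,d\nu(\mathbf r)\,d\nu(\mathbf r').\tag{3}$$

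This is the standard one-loop result for an arbitrary geometry [5, 6, 9]. For a homogeneous cube it reduces to the sums of Ref. [1].

It arises as follows in the $\sigma$-model [9, 10]. In the unitary class, the average of $\prod_a\det[1-\sin^2(\theta_a/2)\,t^\dagger t]$ has the action $\frac18\int\sigma\,\mathrm{Tr}(\nabla Q)^2$, with replica $a$ of $Q$ rotated by $\theta_a$ between the contacts. The saddle point is the rotation by $\theta_a\varphi(\mathbf r)$. Replicas $a$ and $b$ are coupled by two complex fields with quadratic actions $\mathcal E(f)-k_\pm^2\int|f|^2d\nu$, where $k_\pm=(\theta_a\pm\theta_b)/2$. These contribute $-\ln D(k_+)-\ln D(k_-)$ to the logarithm of the average, with

$$D(k)=\prod_j(1-k^2/\lambda_j).$$

The logarithm of each $\det[1-\sin^2(\theta_a/2)\,t^\dagger t]$ begins with $-g\theta_a^2/4$. The coefficient of $\theta_a^2\theta_b^2$ therefore gives the variance $6\sum\lambda_j^{-2}$, and Cooperons double it.

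Equation (3) is our only physical input. As in Refs. [1, 3, 4], the local conductances are taken large before the size of the sample grows. Everything below is derived from (3) without further approximation.

We shall use two identities familiar from Nazarov's work [10]. For any smooth $h$,

$$\nabla\!\cdot\sigma\nabla h(\varphi)=h''(\varphi)\,\sigma|\nabla\varphi|^2,\qquad \int h(\varphi)\,d\nu=g_0\int_0^1h(x)\,dx.\tag{4}$$

The first is the chain rule, and $h(\varphi)$ also obeys Kirchhoff's law at the nodes. The second holds because every equipotential carries the current $g_0$.

Thus $\sin n\pi\varphi$ is always an eigenfunction, with eigenvalue $\pi^2n^2$, and $V\ge2/15$. Since $P\ge0$ and $\sin\pi\varphi>0$ almost everywhere with respect to $\nu$, the Schur test gives $\lambda_1=\pi^2$.

---

Now cut a network into pieces at finitely many nodes. For prescribed values $u$ at these nodes, let $\Lambda(k)[u]$ be the stationary value of $\mathcal E(f)-k^2\int f^2d\nu$, with $k$ small. This quadratic form is the sum of $u$ times the currents of the stationary $f$ at the nodes. Functions vanishing at the nodes are $\mathcal E$-orthogonal to the piecewise harmonic functions. Taking a Schur complement, as for ordinary spectral determinants [11], gives

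$$D(k)=\frac{\det\Lambda(k)}{\det\Lambda(0)}\prod_{\rm pieces}D_{\rm piece}(k).\tag{5}$$

Each piece has Dirichlet conditions at its terminals. A wire with voltage drop $v$ has $D_{\rm piece}=\sin kv/kv$. Note also that a factor $1-c_1k^2-c_2k^4+\dots$ in $D$ contributes $c_1^2+2c_2$ to $\sum\lambda_j^{-2}$.

Consider a piece with two terminals $a,b$, classical conductance $c$ and voltage drop $v=\varphi_b-\varphi_a$. By (4), the stationary function is

$$f=\frac{u_a\sin k(\varphi_b-\varphi)+u_b\sin k(\varphi-\varphi_a)}{\sin kv}.$$

Its current at a terminal is $df/d\varphi$ times the classical current. The piece therefore contributes to $\Lambda$ the form

$$c\,[A_v(u_a^2+u_b^2)-2B_vu_au_b],\qquad A_v=kv\cot kv,\quad B_v=\frac{kv}{\sin kv}.\tag{6}$$

This remains true for $v=0$, with $A_0=B_0=1$. The inner structure of the piece has dropped out.

Replace each wire $e$ of a network $G$ by an arbitrary two-terminal network $H_e$ of the same classical conductance. Neither the drops $v_e$ nor $\Lambda$ change, so (5) gives

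$$D(k)=D_G(k)\prod_eD_{H_e}(kv_e)\,\frac{kv_e}{\sin kv_e}.$$

The $k^4$ term of the logarithm is the **substitution law**

$$V-\tfrac2{15}=\left(V_G-\tfrac2{15}\right)+\sum_ev_e^4\left(V_{H_e}-\tfrac2{15}\right).\tag{7}$$

Fourth powers of the drops also govern classical resistance noise, where the resistors fluctuate independently [12]. Here the whole sample is coherent, and the additive quantity is the excess over $2/15$.

This solves all hierarchical lattices. Take a generator $G$ of $m$ unit wires, none of which joins the two contacts directly. The maximum principle then gives $0\le v_e<1$ for the magnitudes of the drops. Put

$$\gamma=\sum_ev_e^2,\qquad\kappa=\sum_ev_e^4.$$

Start from one wire and replace every wire by a copy of $G$, $n$ times. The result has $M=m^n$ wires and conductance $g_0=\gamma^n$ in units of one wire. The diffusion time is proportional to $M/g_0$, so the spectral dimension is

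$$d_s=\lim\frac{2\ln M}{\ln(M/g_0)}=\frac{2\ln m}{\ln(m/\gamma)}.$$

After $j$ steps the fourth powers of the drops add up to $\kappa^j$. Hence (7) gives

$$V_n=\tfrac2{15}+\left(V_G-\tfrac2{15}\right)(1+\kappa+\dots+\kappa^{n-1}).\tag{8}$$

The number $V_G$ follows from the finite determinant (5), (6).

If $\kappa\ge1$, then $V_G>2/15$. Indeed, trial functions vanishing at all nodes give at least $\sum_e\lfloor kv_e/\pi\rfloor$ eigenvalues up to $k^2$. Since $\sum v_e>\kappa\ge1$, for large $k$ this exceeds the number $\lfloor k/\pi\rfloor$ supplied by (4). Therefore **$V_n$ has a finite limit if and only if $\kappa<1$**. It grows linearly in $n$ at $\kappa=1$, and as $\kappa^n$ for $\kappa>1$.

Let us compare this criterion with the dimension. We have $\gamma^2/m\le\kappa<\gamma$, the first inequality being Cauchy's. Now $d_s\le2$ means $\gamma\le1$, and $d_s\ge4$ means $\gamma^2\ge m$. So the limit is always finite for $d_s\le2$ and always infinite for $d_s\ge4$.

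Two examples show that the value is not determined by the dimension. The *necklace* generator consists of $b$ bundles in series, each of $p$ parallel wires. The *diamond* generator consists of $p$ parallel chains of $b$ wires. Both have $\kappa=p/b^3$ and $d_s=1+\ln p/\ln b$. By (5), variances add in parallel. With (7), this gives $V_G-\frac2{15}=\frac2{15}(p-1)b^{-3}$ for the necklace and $\frac2{15}(p-1)$ for the diamond. For $d_s<4$,

$$V_{\rm necklace}=\frac2{15}\,\frac{b^3-1}{b^3-b^{\,d_s-1}},\qquad V_{\rm diamond}=p\,V_{\rm necklace}.\tag{9}$$

The diamond value agrees with Ref. [4]. Replacing $(p,b)$ by $(p^j,b^j)$ keeps $d_s$ fixed. For $p>1$ and $j\to\infty$, the first value tends to $2/15$ and the second to infinity.

Between 2 and 4 the dimension does not even decide finiteness. If the generator $G_j$ is used at step $j$, then (7) gives

$$V_n-\tfrac2{15}=\sum_{j=1}^n\left(V_{G_j}-\tfrac2{15}\right)\kappa_1\cdots\kappa_{j-1}.\tag{10}$$

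Fix any real $d\in(2,4)$. First use necklaces with $b=2$ and $p_j\in\{1,8\}$, chosen so that $p_1\cdots p_j$ stays within a factor 8 of $2^{(d-1)j}$. Then $d_s=d$ and $\kappa_1\cdots\kappa_j\le8\cdot2^{(d-4)j}$, so (10) converges.

Next let $G'$ be the necklace with $b=2$, $p=8$, which has $\kappa=1$ and $d_s=4$. Let $G''$ be $G'$ in parallel with a chain of $J\ge2$ wires. It has

$$m=16+J,\qquad\gamma=4+1/J,\qquad\kappa=1+J^{-3}.$$

Its spectral dimension tends to 2 as $J\to\infty$, so we can choose $J$ to make it smaller than $d$. When the two generators are mixed, $d_s$ depends continuously on their relative frequency, and some frequency gives $d_s=d$. All terms of (10) are now bounded below by a positive constant. **For every real $d_s\in(2,4)$ there are thus lattices with finite UCF and lattices with infinite UCF.** In both constructions every wire carries current.

---

We turn to the Sierpinski gasket, whose cells have three terminals. Generation 0 is a triangle of unit wires. Generation $n+1$ consists of three copies of generation $n$, with conductances multiplied by $5/3$. All generations then have the same classical response.

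Let $\varphi$ be harmonic with arbitrary corner values $\varphi_0,\varphi_1,\varphi_2$, and put $\epsilon=\sum_{i<j}(\varphi_i-\varphi_j)^2$. Let $\Lambda_n$ be the form at the corners and $D_n$ the determinant with Dirichlet conditions there. Both are even analytic functions of the differences $k(\varphi_i-\varphi_j)$ near zero.

The solutions $\cos k\varphi$ and $\sin k\varphi$ have corner values and corner currents independent of $n$. Hence the symmetric matrix $\Lambda_0-\Lambda_n$ annihilates the vectors $(\cos k\varphi_i)$ and $(\sin k\varphi_i)$. It follows that

$$\Lambda_n[u]=\Lambda_0[u]-f_n\,(w\cdot u)^2,\qquad w_0=\sin k(\varphi_1-\varphi_2)\ \text{ and cyclically}.\tag{11}$$

The scalar $f_n$ is analytic at zero, because $f_nw_0^2$ and $f_nw_1^2$ are analytic and $w_0,w_1$ are independent local coordinates. It is also even and invariant under permutations of the corners. The invariant polynomials of degree 2 and 4 in the differences are multiples of $\epsilon$ and $\epsilon^2$. With $s=k^2$, we may therefore write

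$$f_n=\alpha_n+\beta_n\epsilon s+O(s^2),\qquad \sum\lambda_j^{-2}=t_n\epsilon^2\ \text{ for the eigenvalues of }D_n.$$

The initial values are $\alpha_0=\beta_0=0$ and $t_0=1/180$.

One choice of potentials now suffices to find the recursion. Put 5 at the top corner and 0 at the bottom corners, so that $\epsilon=50$. The two side midpoints have potential 2 and the bottom midpoint has potential 1. The top cell has $\epsilon=18$ and each lower cell has $\epsilon=6$. Dropping the index $n$ and working to order $s^2$, define

$$F=f_{\rm lower}\sin^2k=\alpha s+(6\beta-\tfrac13\alpha)s^2,\qquad F_{\rm top}=f_{\rm top}\sin^23k=9\alpha s+(162\beta-27\alpha)s^2.$$

We also need $A_v=1-\frac13v^2s-\frac1{45}v^4s^2$ and $B_v=1+\frac16v^2s+\frac7{360}v^4s^2$.

The mirror symmetry splits the problem in two. An odd function has values $\pm x$ at the bottom corners and $\pm y$ at the side midpoints. Adding (11) over the three cells gives $\frac{10}3(Xx^2-2Zxy+Yy^2)$, where

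$$\begin{aligned}
X&=A_1+A_2-F=2-(\tfrac53+\alpha)s-(\tfrac{17}{45}-\tfrac13\alpha+6\beta)s^2,\\
Z&=B_2+F=1+(\tfrac23+\alpha)s+(\tfrac{14}{45}-\tfrac13\alpha+6\beta)s^2,\\
Y&=2+A_1+A_2+A_3-F-2F_{\rm top}=5-(\tfrac{14}3+19\alpha)s-(\tfrac{98}{45}-\tfrac{163}3\alpha+330\beta)s^2.
\end{aligned}$$

Eliminating $y$ must reproduce (11) for generation $n+1$, that is,

$$2+A_5-2f_{n+1}\sin^25k=\tfrac53(X-Z^2/Y).$$

With primes denoting generation $n+1$, this reads

$$\begin{aligned}
&3-(\tfrac{25}3+50\alpha')s-(\tfrac{125}9-\tfrac{1250}3\alpha'+2500\beta')s^2\\
&\quad=3-(\tfrac{53}{15}+\tfrac{18}5\alpha)s-\left[\tfrac{221}{225}-\tfrac{22}5\alpha+36\beta+\tfrac{64}{75}(1+3\alpha)^2\right]s^2.
\end{aligned}\tag{12}$$

An even function vanishing at the corners has the value $y$ at the side midpoints and $z$ at the bottom midpoint. Its form is $\frac{10}3$ times

$$(A_1+A_2+A_3-F)y^2-2(B_1-2F\cos k)yz+(2A_1-4F\cos^2k)z^2.$$

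The determinant of this expression is

$$U=5\left[1-(\tfrac73+2\alpha)s-(\tfrac{13}{45}-\tfrac{20}3\alpha+12\beta)s^2\right].$$

By (5), $D_{n+1}$ is the product of the three cell determinants and $YU/25$. The cells contribute $(18^2+2\cdot6^2)t=396t$ to $\sum\lambda_j^{-2}$. Applying the rule $c_1^2+2c_2$ to $Y/5$ and $U/5$, and comparing coefficients in (12), we obtain

$$\begin{aligned}
125\,\alpha'&=9\alpha-12,\\
2500\,\beta'&=36\beta+\tfrac{64}{75}(9\alpha^2+36\alpha-61),\\
2500\,t'&=396t+156\beta+\tfrac{461}{25}\alpha^2-\tfrac{466}{25}\alpha+\tfrac{1747}{225}.
\end{aligned}\tag{13}$$

Finally, attach the contacts to two corners and leave the third free. Up to a constant, the corner potentials are $\pm\frac12$ and 0, so $\epsilon=3/2$. By (5) and (11), releasing the third corner multiplies $D_n$ by

$$A_{1/2}-\tfrac12f_n\sin^2k=1-(\tfrac1{12}+\tfrac12\alpha_n)s-(\tfrac1{720}-\tfrac16\alpha_n+\tfrac34\beta_n)s^2.$$

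The variance in every generation is therefore

$$V_n=27t_n+18\beta_n+3\alpha_n^2-3\alpha_n+\tfrac7{60}.\tag{14}$$

The system (13) is triangular, with multipliers $9/125$, $9/625$ and $99/625$. It converges from any initial values to

$$\alpha=-\frac3{29},\qquad\beta=-\frac{108704}{4856775},\qquad t=\frac{9322787}{3065596380}.$$

Inserting these in (14) gives the **UCF of the Sierpinski gasket**,

$$V_n=\frac{25245752}{182475975}+O\!\left((99/625)^n\right),\qquad V_\infty=0.138351\ldots\tag{15}$$

Any other initial cell with the symmetry of the triangle changes only $\alpha_0,\beta_0,t_0$. The limit is thus universal.

This also provides a check. A star of three equal wires has $(\alpha_0,\beta_0,t_0)=(-\frac19,-\frac{29}{1215},\frac{41}{14580})$, and (13), (14) give $V_0=\frac2{15}$ and $V_1=\frac2{15}[1+(\frac25)^4]$. The first network is a wire with a dead end. The second is a ring that takes $2/5$ of the voltage, between two wires and again with a dead end. Both values agree with (7).

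---

We now consider the limiting ranges of dimension for general fractals, which may be infinitely ramified. Let $L$ be the size, $d_f$ the fractal dimension and $d_w$ the walk dimension, so that $d_s=2d_f/d_w$. The letters $c,C$ now denote positive constants independent of $L$. Write $\mu_j=1/\lambda_j$.

For a network, $R=\max P(\mathbf r,\mathbf r)$ is the largest resistance between a point and the joined contacts. Since $\mu_1=\pi^{-2}$ and $\sum\mu_j=\int P(\mathbf r,\mathbf r)d\nu$, we have

$$V\le\frac{12}{\pi^2}\,g_0R.\tag{16}$$

The usual resistance scaling for $d_s<2$ is $R\le CL^{d_w-d_f}$ and $g_0\le CL^{d_f-d_w}$. Whenever it holds, $V$ is bounded uniformly in $L$.

For a lower bound, suppose that we have bounded cut-off functions $\chi_1,\dots,\chi_N$ with these properties:

- each vanishes on at least one contact and has $\mathcal E(\chi_i)\le\Gamma$;
- $\sum\chi_i^2\ge1$ everywhere;
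- each point lies in at most $K$ of their supports.

Set $f_i=\chi_i\varphi$ if $\chi_i$ vanishes on the contact $\varphi=1$, and $f_i=\chi_i(1-\varphi)$ otherwise. In the first case,

$$\mathcal E(f_i)=\int\sigma\varphi^2|\nabla\chi_i|^2+\int\sigma\nabla\varphi\cdot\nabla(\chi_i^2\varphi).$$

The last integral is zero, because $\varphi$ is harmonic and $\chi_i^2\varphi$ vanishes on both contacts. The second case is the same. Thus $\mathcal E(f_i)\le\Gamma$ and $\mathcal E(\sum a_if_i)\le K\Gamma\sum a_i^2$.

By the min-max principle, the $j$th eigenvalue of the matrix $\int f_if_l\,d\nu$ is at most $K\Gamma\mu_j$. By (4), its trace is at least $g_0\int_0^1\min(x,1-x)^2dx=g_0/12$. Hence

$$\mu_1+\dots+\mu_N\ge\frac{g_0}{12K\Gamma}.\tag{17}$$

Assume now the usual scaling: $g_0\ge cL^{d_f-d_w}$, and for each $1\le\ell\le cL$ there is such a family with fixed $K$, with $N\le C(L/\ell)^{d_f}$ and with $\Gamma\le C\ell^{d_f-d_w}$. Tent functions verify this on any hypercubic network whose conductances lie between two positive constants.

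Choose $\ell=L(C/j)^{1/d_f}$. Then (17) gives $\mu_1+\dots+\mu_j\ge c\,j^{1-2/d_s}$ for all $j$ between a constant and $CL^{d_f}$. Hardy's inequality [13] states that $\sum_j[(\mu_1+\dots+\mu_j)/j]^2\le4\sum_j\mu_j^2$. It yields $V\ge c\sum j^{-4/d_s}$ over this range of $j$, so for large $L$

$$V\ge c\ln L\quad(d_s=4),\qquad V\ge cL^{d_f-2d_w}\quad(d_s>4).\tag{18}$$

Under these assumptions, no distribution of the current can preserve universality at $d_s\ge4$.

---

The divergent lattices constructed above have nodes of unbounded degree. That feature is not needed. Take the ordinary cube $|x|,|y|,|z|\le\frac12$, with contacts at $z=\pm\frac12$ and insulating walls. Let $\sigma=\rho>1$ for $xz>0$ and $\sigma=1$ for $xz<0$.

The function $u=\varphi-\frac12$ does not depend on $y$ and is odd under $(x,z)\to(-x,-z)$. Its gradient is bounded away from the central edge $x=z=0$. This follows by reflection, since the interfaces are flat and meet the boundary at right angles.

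Near the edge use polar coordinates, with $\theta$ measured from the diagonal $x=z$. Separation of variables gives the known checkerboard singularity [14],

$$u=a_0r^\eta\Theta(\theta)+O(r^{2-\eta}),\qquad\tan^2(\pi\eta/4)=1/\rho,\qquad0<\eta<1,$$

and the expansion may be differentiated in each block. Here $\Theta=\cos\eta\theta$ for $|\theta|\le\pi/4$, and $\Theta=\cot(\pi\eta/4)\sin\eta(\pi/2-\theta)$ for $\pi/4\le\theta\le3\pi/4$. It is extended by $\Theta(\theta+\pi)=-\Theta(\theta)$.

We need $a_0\ne0$. The function $\bar u=u(x,z)+u(z,x)$ solves the same equation and vanishes on $x+z=0$. It is non-negative, and not identically zero, on the other two sides of the triangle $x+z>0$. By the maximum principle it is positive inside this triangle, and so is $\Theta$. Both functions are odd under rotation by $\pi$. Since $a_0$ is a positive multiple of $\int\sigma\bar u\,\Theta\,d\theta$, we get $a_0>0$. The density of $\nu$ near the edge thus lies between two constant multiples of $r^{2\eta-2}$.

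By the min-max principle, replacing $P$ in (3) by the Green's function of the homogeneous cube changes $V$ by a bounded factor. That function is at most $C/|\mathbf r-\mathbf r'|$ everywhere, and at least $c/|\mathbf r-\mathbf r'|$ near the centre. Integrating over $y$ and $y'$, we find that $V$ is finite exactly when

$$\iint_{|\xi'|\le|\xi|\le1}\frac{|\xi|^{2\eta-2}|\xi'|^{2\eta-2}}{|\xi-\xi'|}\,d^2\xi\,d^2\xi'={\rm const}\int_0^1r^{4\eta-2}dr$$

is finite. This requires $\eta>1/4$, so

$$V<\infty\iff\rho<\cot^2(\pi/16)=25.27\ldots\tag{19}$$

At higher contrast the UCF of this 3D sample depend on the short-distance cut-off.

It remains to find the size dependence in the homogeneous 4D case, which Ref. [3] left open. Take a hypercubic network with $L$ wires along the current and $L^3$ nodes in each cross-section. The drop is $v=1/L$ on longitudinal wires and 0 on transverse ones.

By (6), $\Lambda$ is diagonal in standing waves $\mathbf q=\pi\mathbf n/L$, where $1\le n_z<L$ and the other indices run from 0 to $L-1$. Its eigenvalues are

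$$\omega-\tfrac13(2+\cos q_z)k^2v^2+O(k^4v^4),\qquad\omega=\sum_i(2-2\cos q_i).$$

Each mode has $c_1=(\pi|\mathbf n|)^{-2}+O(L^{-2})$ and $c_2=O(L^{-2}|\mathbf n|^{-2})$. The wire factors in (5) contribute $O(1)$. Therefore

$$V=\frac{12}{\pi^4}\sum_{\mathbf n}|\mathbf n|^{-4}+O(1)=\frac3{2\pi^2}\ln L+O(1).\tag{20}$$

The coefficient equals that of the pole of (1) at $d=4$.

---

In conclusion, the UCF in non-integer dimensions can be calculated exactly, by (8) for all hierarchical lattices and by (13)–(15) for the Sierpinski gasket. Table 1 collects some values. They depend on the distribution of the Joule heat and on the connectivity, so no formula in the dimension alone can give them. Four is the upper end of a window $2<d_s\le4$ in which universality may be lost. All results hold to leading order in the inverse conductance. For infinitely ramified fractals such as carpets we have obtained only the bounds (16) and (18).

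| Lattice | $d_s$ | $V_\infty$ |
|---|---|---|
| Wire | 1 | $2/15$ |
| Sierpinski gasket | 1.365 | $25245752/182475975$ |
| Generator: one wire in series with a double wire | 1.461 | $128/945$ |
| Necklace; diamond ($b=3$, $p=2$) | 1.631 | $52/375$; $104/375$ |
| Generator $G''$ ($J=1000$) | 2.50 | $\infty$ |
| Necklace; diamond ($b=2$, $p=3$) | 2.585 | $14/75$; $14/25$ |
| Necklace; diamond ($b=2$, $p=6$) | 3.585 | $7/15$; $14/5$ |

Table 1: Limiting variances from (8), (9) and (15). The diamond values also follow from Ref. [4].
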